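\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\Perf}{\mathbf{Perf}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\QC}{QCoh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
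\DeclareMathOperator{\coker}{coker}

\title{The moduli stack of the bounded derived category via a tower of retractions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lowrey: for a flat projective derived scheme $X$ over any simplicial commutative ring, the stack of pseudo-coherent complexes with finite relative Tor-amplitude is locally geometric and locally almost of finite presentation. We describe the fibers of a conservative right adjoint by a tower in which each stage adds the choice of one retraction. Applying this twice takes us from $X$ to projective space, and from projective space to a point. No Quot scheme, deformation theory or representability criterion is used.
\end{abstract}

\section{Introduction}

Much of what is known about the derived category of a variety has been learned by letting its objects move in families. Since a complex can have negative self-extensions, the parameter space for all such families has to be a higher stack. To\"en and Vaqui\'e \cite{TV} showed that this stack is locally geometric when the variety is smooth and proper. On a singular $X$ the bounded derived category is larger than the category of perfect complexes. The appropriate families are then the \emph{relatively perfect} ones: those that are pseudo-coherent and have finite Tor-amplitude over the base. Let $\sM_X$ denote their moduli stack. We give a new proof of the main theorem of \cite{Lowrey} (Theorems 1.2 and 5.3 there).

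\begin{theorem}[Lowrey]
\label{lowrey}
For every simplicial commutative ring $k$ and every flat projective derived $k$-scheme $X$, the stack $\sM_X$ is locally geometric and locally almost of finite presentation over $k$.
\end{theorem}

\noindent The hypotheses are Lowrey's, and are recalled in Definition \ref{projective}. There is no Noetherian assumption and no restriction on the characteristic.

Lowrey's argument corepresents $\RHom$ between two families, deduces that the diagonal is representable, and builds an atlas by induction on the Tor-amplitude. The induction starts from the geometricity of the derived stack of coherent sheaves on $X$, a substantial theorem which is taken from \cite{CK,Pridham}. The other established route to results of this kind goes through the criteria of Artin and Lurie \cite{DAGXIV}; see \cite{Lieblich,Pridham,HLP,DiNatale}. It rests on deformation theory, the Grothendieck existence theorem and Artin approximation.

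Our proof needs none of these inputs. Choose a finite morphism $p:X\to P=\mathbb{P}^r_k$ and consider
\begin{equation}
\label{twosteps}
\sM_X\longrightarrow \sM_P\longrightarrow \Perf^{\,r+1},\qquad
F\mapsto p_*F,\qquad E\mapsto \big(\Gamma(E(j))\big)_{0\le j\le r},
\end{equation}
where $\Perf$ is the stack of perfect modules over a ring. Each arrow comes from a conservative functor $U$ with a left adjoint $\Lambda$. To solve $UF\simeq E$, we start from the approximate solution $G=\Lambda E$, choose a retraction of $E\to UG$, kill its fiber in $G$, and repeat. Solutions turn out to be the same as infinite sequences of such choices. Each choice is a nullhomotopy of a section of a perfect module, and that module moves up one degree at each step. So the steps are eventually affine, which gives geometricity. They are also eventually invisible to $m$-truncated rings, which gives almost finite presentation. This argument occupies Lemma \ref{step} and Propositions \ref{tower} and \ref{fibers}. The other lemmas are standard, and we include their proofs.

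\subsection{Acknowledgments}
Several ideas are borrowed. For flat sheaves, pushing forward along an affine morphism and parametrizing the module structures on the image is the method of Hall and Rydh \cite[\S4]{HR}; see also Skjelnes \cite{Skjelnes}. The derived space of module structures on a vector space was built from $A_\infty$-actions by Ciocan-Fontanine and Kapranov \cite[\S3]{CK}, and was applied to stable sheaves in \cite{BCHR}. Working over $\Perf$ one cell at a time is the strategy of \cite{TV} for dg-categories of finite type. These are the closest precedents known to us. Our tower is meant as a substitute for $A_\infty$-actions that needs neither operads nor strict models, and its iterated pushouts resemble those of Kelly \cite{Kelly}. Lemmas \ref{linear} and \ref{perf} and the method of their proofs come from \cite[Proposition 3.7, Sub-lemma 3.9]{TV}. Lemma \ref{beilinson} is Beilinson's \cite{Beilinson}. What we add is the description by retractions and its use for both arrows of (\ref{twosteps}).

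\subsection{Notation}
Rings are simplicial commutative $k$-algebras, and all functors, limits and colimits are derived. Derived schemes are quasi-compact and quasi-separated, and $t_0Y$ is the ordinary scheme underlying $Y$. As in \cite{Lowrey}, $Y[A]$ stands for $Y\times_k\spec A$. We write $E_B$ for $E\otimes_AB$. Degrees are cohomological, so connective objects lie in degrees $\le0$. Throughout, $P=\mathbb{P}^r_k$ and $T$ is the disjoint union of $r+1$ copies of $\spec k$.

\section{The language of geometric stacks.}

We follow \cite[\S1.3.3]{HAGII}. A stack is $(-1)$-geometric if it is affine. It is $n$-geometric if its diagonal is $(n-1)$-representable and it has a smooth atlas of affines. Here a morphism is $n$-representable if its pullbacks to affines are $n$-geometric. Such morphisms are stable under composition and base change. A filtered union of geometric open substacks is \emph{locally geometric}. A presheaf over a stack is itself a stack as soon as its pullbacks to affines are, so the only descent statement we need is flat descent for modules.

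An $A$-algebra $R$ is \emph{of finite presentation} if $\Map_A(R,-)$ preserves filtered colimits. It is \emph{almost of finite presentation} (``almost finite type'' in \cite{Lowrey}) if this holds on $m$-truncated algebras for each $m$. A geometric stack has either property \emph{locally} if the members of some atlas have it. Both properties are stable under composition and base change. A morphism between stacks locally of finite presentation is locally of finite presentation.

\subsection{Finiteness conditions on sheaves.}
\label{finiteness}

For a derived scheme $Y$, the functor $\Gamma:\QC(Y[A])\to\QC(A)$ is a finite limit of section functors on affine opens. It therefore commutes with colimits and with $-\otimes_AN$. An object $F\in\QC(Y[A])$ has \emph{Tor-amplitude in $[a,b]$ over $A$} if $F\otimes_AN$ lies in degrees $[a,b]$ for every discrete $A$-module $N$.

A module is \emph{pseudo-coherent}, or almost perfect, if for every $n$ it receives a map from a perfect module whose cofiber lies in degrees $\le -n$. On a derived scheme the condition is imposed on affine opens. We use the following basic facts \cite[\S7.2.4]{HA}, \cite[Tag 068V]{Stacks}.
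\begin{itemize}
\item Pseudo-coherent modules are closed under cofibers. They are bounded above, and their top cohomology is finitely generated. (Killing it repeatedly by finite free modules gives the filtration that \cite{Lowrey} takes as the definition.)
\item A pseudo-coherent module is perfect if and only if its Tor-amplitude is finite, and its Tor-amplitude can be tested on residue fields.
\item For a perfect module, vanishing and having Tor-amplitude in $[a,b]$ are open conditions.
\end{itemize}

\subsection{Linear stacks and perfect modules.}

For a perfect $A$-module $H$, let $\mV(H)$ be the stack $B\mapsto\Map_B(B,H_B)$ on $A$-algebras.

\begin{lemma}
\label{linear}
If $H$ has Tor-amplitude in $[-e,\infty)$ with $e\ge0$, then $\mV(H)$ is $(e-1)$-geometric and locally of finite presentation over $A$. It is smooth if $H$ is connective.
\end{lemma}
\begin{proof}
If $e=0$, then $\mV(H)$ is the spectrum of the finitely presented algebra $\Sym_A(H^\vee)$, and it is a vector bundle when $H$ is connective. If $e>0$, choose $A^m[-e]\to H^\vee$ surjective on cohomology in degree $e$. Dualizing gives a fiber sequence $H'\to H\to A^m[e]$, where $H'$ has Tor-amplitude in $[1-e,\infty)$ and is connective if $H$ is. The stack $\mV(A^m[e])=K(\mathbb{G}_a^m,e)$ is smooth and $(e-1)$-geometric, and every map to it from an affine is null. So the fibers of $\mV(H)\to\mV(A^m[e])$ are base changes of $\mV(H')$, and we conclude by induction.
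\end{proof}

\begin{lemma}
\label{perf}
The open substack $\Perf^{[a,b]}\subset\Perf$ of modules with Tor-amplitude in $[a,b]$ is $(b-a+1)$-geometric and locally of finite presentation.
\end{lemma}
\begin{proof}
The equivalences $E\to F$ form an open substack of $\mV(E^\vee\otimes F)$, so the diagonal is $(b-a)$-representable. If $a=b$, the stack is $\coprod_m B\mathrm{GL}_m$. If $a<b$, let $\sN_m$ classify cofiber sequences $A^m[-b]\to E\to E'$ with $E'\in\Perf^{[a,b-1]}(A)$. Such a sequence amounts to a map $E'\to A^m[1-b]$. Hence $\sN_m$ is geometric and locally of finite presentation, by induction and Lemma \ref{linear}. The fiber of $\sN_m\to\Perf^{[a,b]}$ over $E$ is open in $\mV(E[b]^{\oplus m})$, and so is smooth. These maps are jointly surjective because $H^b(E)$ is finitely generated. Atlases of the $\sN_m$ therefore give an atlas of $\Perf^{[a,b]}$.
\end{proof}

\section{Pseudo-coherence over projective space.}

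We now set up the two adjunctions behind (\ref{twosteps}). Given an adjunction $\Lambda\dashv U$ of stable $\infty$-categories, we write
\[
\Theta=\cofib(\mathrm{id}\to U\Lambda)
\]
for the cofiber of the unit. It is an exact functor.

\begin{definition}
\label{admissible}
A family of adjunctions $\Lambda:\QC(Z[A])\rightleftarrows\QC(Y[A]):U$, one for each ring $A$, is \emph{admissible} if
\begin{enumerate}
\item $\Lambda$ is natural in $A$, and the base change maps $(UF)_B\to U(F_B)$ are equivalences;
\item $U$ is conservative and preserves colimits;
\item $\Theta$ preserves perfect objects and preserves connective objects.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{beilinson}
The adjunctions $\Lambda:\QC(T[A])\rightleftarrows\QC(P[A]):U$ given by
\[
\Lambda(V_0,\dots,V_r)=\bigoplus_{i=0}^r V_i\otimes_A\sO(-i),\qquad UE=\big(\Gamma(E(j))\big)_{0\le j\le r}
\]
are admissible. An object $E$ is perfect if and only if $UE$ is. If $UE$ has Tor-amplitude in $[a,b]$, then $E$ has Tor-amplitude in $[a-r,b]$ over $A$.
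\end{lemma}
\begin{proof}
By \S\ref{finiteness}, $U$ commutes with colimits and base change. Suppose $UE=0$. The twists of the Koszul complex on the coordinates $x_0,\dots,x_r$ show that $\Gamma(E(j))=0$ for all $j$. The sections of $E$ over $\{x_i\neq0\}$ are the colimit of these modules under multiplication by $x_i$, so $E=0$. Next, $\Gamma(\sO(m))$ is zero for $-r\le m<0$, is $A$ for $m=0$, and is finite free for $m>0$. Thus
\[
(\Theta V)_j=\bigoplus_{i<j}V_i\otimes_A\Gamma(\sO(j-i)).
\]
This proves admissibility. It also shows that $\Theta$ preserves Tor-amplitude in $[a,b]$ and that $\Theta^{r+1}=0$.

Put $E_0=E$ and $E_{n+1}=\cofib(\Lambda UE_n\to E_n)$. The unit is a section of $U\Lambda UE_n\to UE_n$, so $UE_{n+1}\simeq\Theta UE_n[1]$. Hence $E_{r+1}=0$, and $E$ is an iterated extension of the objects $\Lambda\Theta^nUE[n]$ with $0\le n\le r$. This gives the bound on the Tor-amplitude, and shows that $E$ is perfect if $UE$ is. Conversely, a perfect $E$ is compact, because $\Gamma(E^\vee\otimes-)$ preserves colimits. It therefore lies in the thick subcategory spanned by the compact generators $\sO,\dots,\sO(-r)$ \cite[Lemma 2.2]{Neeman}, and $U$ sends these to perfect objects.
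\end{proof}

\begin{lemma}
\label{finite}
Let $p:X\to P$ be an affine morphism with $p_*\sO_X$ perfect. Then the adjunctions $p^*:\QC(P[A])\rightleftarrows\QC(X[A]):p_*$ are admissible. An object $F\in\QC(X[A])$ is relatively perfect if and only if $p_*F$ is perfect.
\end{lemma}
\begin{proof}
The first two conditions of Definition \ref{admissible} hold for any affine morphism. The third holds because $\Theta$ is the tensor product with the connective perfect complex $\cofib(\sO_P\to p_*\sO_X)$.

Since $p_*$ is t-exact and conservative, $F$ and $E=p_*F$ have the same Tor-amplitude over $A$. We claim that one is pseudo-coherent if and only if the other is. Locally, $F$ is a module over an $R$-algebra $R'$ which is perfect as an $R$-module. Perfect $R'$-modules are perfect over $R$, which gives one direction. Suppose $F$ is pseudo-coherent over $R$. Its top cohomology is then finitely generated over $\pi_0R'$, and we kill it by a map from a shifted finite free $R'$-module. The cofiber $F_1$ is again pseudo-coherent over $R$ and has lower top degree. Repeating this gives maps $F\to F_n$ whose fibers are the required perfect approximations.

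It remains to see that $E$ is perfect if and only if it is relatively perfect. A perfect $E$ has finite Tor-amplitude over $A$ by Lemma \ref{beilinson}. Conversely, let $E$ be pseudo-coherent with Tor-amplitude in $[a,b]$ over $A$, and let $x\in P[A]$ lie over $s\in\spec A$. The complex $E\otimes_A\kappa(s)$ lies in degrees $[a,b]$, and $\mathbb{P}^r_{\kappa(s)}$ is regular of dimension $r$. So $E\otimes_{\sO}\kappa(x)$ lies in degrees $[a-r,b]$. By \S\ref{finiteness}, $E$ is perfect.
\end{proof}

\section{The moduli stack and spaces of lifts.}

\begin{definition}
For a ring $A$, let $\sM_X(A)$ be the space of relatively perfect objects of $\QC(X[A])$ and equivalences between them. This is the functor denoted $\sM_{\mathrm{D}^{\mathrm{b}}(X)}$ in \cite{Lowrey}.
\end{definition}

For $p$ as in Lemma \ref{finite}, the last two lemmas provide the morphisms (\ref{twosteps}), where $\sM_P$ classifies perfect complexes on $P$. They also show that, for either arrow, the fiber over $E$ consists of \emph{all} quasi-coherent $F$ equipped with an equivalence $E\simeq UF$. No finiteness condition on $F$ is left, so describing the fiber is a matter of category theory.

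\subsection{Improving an approximate lift.}

Fix an adjunction $\Lambda:\sC\rightleftarrows\sD:U$ of cocomplete stable $\infty$-categories, with $U$ conservative and colimit preserving. Fix also $E\in\sC$.

A \emph{framed object} is an object $G\in\sD$ with a map $u_G:E\to UG$. Framed objects form the $\infty$-category $\sD_{\Lambda E/}$, whose initial object is $\Lambda E$, and there is an induced adjunction $\sC_{E/}\rightleftarrows\sD_{\Lambda E/}$. The \emph{defect} of $G$ is $\delta G=\cofib(u_G)$, and $G$ is a \emph{lift} if $\delta G=0$. Since $U$ is conservative, every framed map between lifts is an equivalence. So the lifts span an $\infty$-groupoid $\Lift(E)$, which is the fiber we want.

A \emph{retraction} for $G$ is a point $\rho$ of $\Map_{E/}(UG,E)$. Given one, we define a new framed object $G^\rho$ by the following pushout in $\sD_{\Lambda E/}$, whose top arrow is the counit:
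\[
\xymatrix{\Lambda UG\ar[r]\ar[d]_{\Lambda\rho}&G\ar[d]\\ \Lambda E\ar[r]&G^\rho.}
\]

\begin{lemma}\mbox{}
\label{step}
\begin{enumerate}
\item Let $\phi:G\to F$ be a framed map to a lift. The space of pairs consisting of a retraction $\rho$ and an extension of $\phi$ to $G^\rho$ is contractible.
\item For any $\rho$, the map $\delta G\to\delta G^\rho$ is null, and $\delta G^\rho\simeq\Theta(\delta G)[1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1)} Since $\Lambda E$ is initial, an extension of $\phi$ is a homotopy between the two framed maps $\Lambda UG\to F$. By adjunction, it is a path from $u_F\circ\rho$ to $U\phi$ in $\Map_{E/}(UG,UF)$. The space of pairs is thus the fiber over $U\phi$ of
\[
u_F\circ-:\Map_{E/}(UG,E)\longrightarrow\Map_{E/}(UG,UF).
\]
This map is an equivalence because $u_F$ is.

{\it 2)} Let $K=\fib(\rho)$, so that $UG\simeq E\oplus K$. The pushout gives a cofiber sequence $\Lambda K\to G\to G^\rho$, and hence a cofiber sequence
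\[
U\Lambda K\xrightarrow{\ \alpha\ }\delta G\longrightarrow\delta G^\rho.
\]
By the triangle identity, the composite of the unit $K\to U\Lambda K$ with $\alpha$ is $K\to UG\to\delta G$, which is an equivalence. So $\alpha$ has a section, and its fiber is $\cofib(K\to U\Lambda K)=\Theta K\simeq\Theta(\delta G)$. Both claims follow.
\end{proof}

\subsection{The tower of retractions.}

We define spaces $S_n$, each carrying a family $G_n:S_n\to\sD_{\Lambda E/}$ of framed objects. Let $S_0$ be a point and $G_0=\Lambda E$. Let $S_{n+1}$ be the space of pairs $(s,\rho)$, where $s\in S_n$ and $\rho$ is a retraction for $G_n(s)$. Put $G_{n+1}(s,\rho)=G_n(s)^\rho$. Since $\delta G_0=\Theta E$, Lemma \ref{step}(2) gives
\begin{equation}
\label{defect}
\delta G_n(s)\simeq\Theta^{n+1}E[n]\qquad\text{for every }s\in S_n.
\end{equation}

\begin{proposition}
\label{tower}
There is a canonical equivalence $\Lift(E)\simeq\varprojlim_nS_n$.
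\end{proposition}
\begin{proof}
Let $W_n$ be the space of triples $(s,F,\phi)$, where $s\in S_n$, $F$ is a lift, and $\phi:G_n(s)\to F$ is a framed map. Restriction along $G_n\to G_{n+1}$ makes the $W_n$ into a tower over the tower $S_n$. As $G_0$ is initial, $W_0=\Lift(E)$. We obtain maps
\begin{equation}
\label{zigzag}
\Lift(E)\longleftarrow\varprojlim W_n\longrightarrow\varprojlim S_n.
\end{equation}
The left one is an equivalence, since each $W_{n+1}\to W_n$ has contractible fibers by Lemma \ref{step}(1).

A point of $\varprojlim S_n$ determines a sequence of framed objects $G_0\to G_1\to\cdots$, with colimit $G_\infty$ say. The fiber of the right map over this point is the space of lifts $F$ equipped with a framed map $G_\infty\to F$. Since $U$ preserves colimits, $\delta G_\infty=\varinjlim\delta G_n$. The transition maps are null by Lemma \ref{step}(2), so this colimit is zero and $G_\infty$ is itself a lift. The fiber is therefore the space of paths in $\Lift(E)$ starting at $G_\infty$, which is contractible.
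\end{proof}

\begin{remark}
\label{natural}
The towers and the maps (\ref{zigzag}) involve no choices: they are built from the adjunction, mapping spaces and pushouts. For an admissible family and $E\in\QC(Z[A])$, base change is exact and commutes with the adjunction. So the construction applied to $E_B$ is functorial in the $A$-algebra $B$.
\end{remark}

\begin{example}
Let $U$ be the forgetful functor from modules over $B[\epsilon]/(\epsilon^2)$ to modules over $B$, and let $E=B$. The first retraction is a scalar $t$, the proposed action of $\epsilon$. Then $G_1$ is the cofiber of $\epsilon-t$, and $UG_1$ is the cofiber of $t^2:B\to B$. The second retraction is thus a nullhomotopy of $t^2$. The later ones supply the higher coherences.
\end{example}

\section{Geometricity of $\sM_X$}

We first recall the hypotheses of \cite[Theorem 5.3]{Lowrey}.

\begin{definition}
\label{projective}
A derived $k$-scheme $X$ is \emph{flat projective} if
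\begin{enumerate}
\item $X$ is flat over $k$;
\item $\Gamma(X,-)$ has finite cohomological dimension and preserves pseudo-coherence;
\item $X$ carries a line bundle $L$, ample on $t_0X$, such that for each connective relatively perfect $F$ the module $\Gamma(X,F\otimes L^n)$ is connective when $n\gg0$.
\end{enumerate}
\end{definition}

\noindent Ampleness is treated as an assumption in \cite[\S5.3.3]{Lowrey}, although it is not spelled out in Definition 5.1 there. Nothing is lost by including it, since it follows from the other conditions (Proposition \ref{ample}).

We prove the following statement, which does not require flatness, and then deduce Theorem \ref{lowrey}.

\begin{theorem}
\label{main}
Suppose $X$ admits an affine morphism $p:X\to P$ with $p_*\sO_X$ perfect. Then $\sM_X$ is a locally geometric stack, locally almost of finite presentation over $k$.
\end{theorem}

\subsection{Representability of the fibers}

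\begin{proposition}
\label{fibers}
Consider an admissible family of adjunctions with $Z=P$ or $Z=T$. Let $E\in\QC(Z[A])$ be perfect with Tor-amplitude in $[a,b]$ over $A$, and put $d=b-a\ge0$. Then $B\mapsto\Lift(E_B)$ is a $(d-1)$-geometric stack, locally almost of finite presentation over $A$.
\end{proposition}
\begin{proof}
By Proposition \ref{tower} and Remark \ref{natural}, this functor is the limit of a tower of functors $S_n$ with $S_0=\spec A$.

The top cohomology of $E$ is that of $E\otimes_A\pi_0A$, so $E$ lies in degrees $\le b$. By admissibility, $K_n=\Theta^{n+1}E[n-1]$ is perfect and lies in degrees $\le b-n+1$. The $A$-module
\[
H_n=\RHom(K_n,E)=\Gamma(K_n^\vee\otimes E)
\]
is perfect, by Lemma \ref{beilinson} if $Z=P$ and trivially if $Z=T$. For discrete $N$ we have $H_n\otimes_AN=\RHom(K_n,E\otimes_AN)$, and $E\otimes_AN$ lies in degrees $\ge a$. Hence
\begin{equation}
\label{amplitude}
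H_n\text{ has Tor-amplitude in }[\,n-d-1,\infty).
\end{equation}

By (\ref{defect}), a point $s\in S_n(B)$ gives a cofiber sequence
\[
(K_n)_B\xrightarrow{\ \partial\ }E_B\longrightarrow UG_n(s).
\]
A retraction for $G_n(s)$ is the same as a nullhomotopy of $\partial$, and this remains true after any extension of $B$. So there is a Cartesian square
\[
\xymatrix{S_{n+1}\times_{S_n}\spec B\ar[r]\ar[d]&\spec A\ar[d]^{0}\\ \spec B\ar[r]^{\partial}&\mV(H_n).}
\]
From (\ref{amplitude}) and Lemma \ref{linear} we read off three properties of $S_{n+1}\to S_n$.
\begin{enumerate}
\item For all $n$, it is $(d-1)$-representable and locally of finite presentation. Indeed, $\mV(H_n)$ is $d$-geometric and locally of finite presentation.
\item For $n>d$, it is affine and of finite presentation, because $\mV(H_n)$ is.
\item For $n>m+d+1$, it is an equivalence on every $m$-truncated algebra $B$. Indeed, $(H_n)_B$ then lies in degrees $\ge n-d-1-m>0$, so $\mV(H_n)(B)$ is contractible.
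\end{enumerate}

By (1), $S_{d+1}$ is $(d-1)$-geometric and locally of finite presentation over $A$. By (2), the pullback of the tower along any map $\spec R_{d+1}\to S_{d+1}$ is a tower of affines $\spec R_n$. Its limit is $\spec R$, where $R=\varinjlim R_n$. Thus $\varprojlim S_n$ is affine over $S_{d+1}$, and so it is $(d-1)$-geometric.

Now let $\spec R_{d+1}$ run through an atlas of finite presentation over $A$. The corresponding $\spec R$ form an atlas of $\varprojlim S_n$. Each $R_n$ is of finite presentation over $A$ by (2), and $\Map_A(R,-)$ agrees with $\Map_A(R_{m+d+2},-)$ on $m$-truncated algebras by (3). Hence $R$ is almost of finite presentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restrict the morphisms (\ref{twosteps}) over the open substack $(\Perf^{[a,b]})^{r+1}$, which is geometric and locally of finite presentation by Lemma \ref{perf}. The fibers of both morphisms are stacks of lifts, so Proposition \ref{fibers} applies. It shows that the second morphism is $(b-a-1)$-representable. With the amplitude bound of Lemma \ref{beilinson}, it shows that the first is $(b-a+r-1)$-representable. Both are locally almost of finite presentation. The preimage of $(\Perf^{[a,b]})^{r+1}$ in $\sM_X$ is therefore a geometric open substack, locally almost of finite presentation over $k$. As $[a,b]$ grows, these preimages exhaust $\sM_X$.
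\end{proof}

\subsection{The morphism to projective space}

\begin{proof}[Proof of Theorem \ref{lowrey}]
By ampleness there are sections $s_0,\dots,s_r$ of some $L^n$ on $t_0X$, with $n>0$, whose non-vanishing loci are affine and cover $t_0X$. Replacing them by powers, we may assume that $\Gamma(X,L^n)$ is connective. Flatness gives $t_0X=X[\pi_0k]$, so
\[
H^0(X,L^n)=H^0\big(\Gamma(X,L^n)\otimes_k\pi_0k\big)=H^0(t_0X,L^n).
\]
The $s_i$ thus lift to $X$ and define $p:X\to P$ with $p^*\sO(1)=L^n$. This morphism is affine, because its truncation is.

The module $\Gamma(P,(p_*\sO_X)(j))=\Gamma(X,L^{nj})$ is pseudo-coherent by Definition \ref{projective}(2). For discrete $N$, its tensor product with $N$ is $\Gamma$ of the discrete sheaf $L^{nj}\otimes_kN$. Its Tor-amplitude is therefore bounded by the cohomological dimension, and so it is perfect. By Lemma \ref{beilinson}, $p_*\sO_X$ is perfect, and Theorem \ref{main} applies.
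\end{proof}

\appendix
\section{Two complements}

These statements complete the comparison with \cite{Lowrey}. The first shows that ampleness could be dropped from Definition \ref{projective}; note that perfect complexes on a flat $X$ are relatively perfect. Its proof is Serre's argument for the cohomological criterion of ampleness.

\begin{proposition}
\label{ample}
Let $L$ be a line bundle on a derived scheme $X$. Suppose that for each connective perfect $K$ there is an $n>0$ with $H^1(X,K\otimes L^n)=0$. Then $L$ is ample on $t_0X$.
\end{proposition}
\begin{proof}
Let $x$ be a closed point, $V$ an affine neighborhood on which $L$ is trivial, and $D$ the reduced complement of $V$. Every connective object of $\QC(X)$ is a filtered colimit of connective perfect ones \cite[\S9.6.1]{SAG}. Apply this to $\fib(\sO_X\to\sO_D)$, whose restriction to $V$ is $\sO_V$. We obtain a connective perfect $K$ and a map $K\to\sO_X$ which vanishes on $D$ and is surjective on $H^0$ over $V$.

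The ideal of $x$ in $t_0X$ is the filtered union of its quasi-coherent subideals of finite type. As $D$ is quasi-compact, one of them defines a closed subscheme $C$ with $x\in C\subset V$. Let $K'$ be the direct image from $V$ of the Koszul complex on finitely many equations for $C$. It vanishes on the open set $X\setminus C$, so it is connective and perfect. The composite $K\to\sO_X\to K'$ is surjective on cohomology sheaves in degree $0$, so its fiber is connective and perfect. Hence
\[
H^0(X,K\otimes L^n)\longrightarrow H^0(X,K'\otimes L^n)\cong H^0(C,\sO_C)
\]
is surjective for some $n>0$. A preimage of $1$ gives a section $s$ of $L^n$ whose non-vanishing locus satisfies $x\in X_s\subset V$. This locus is affine. Such loci contain every closed point, so they cover $X$.
\end{proof}

The second recovers the open cover and the bound of \cite[Propositions 5.4 and 5.5]{Lowrey}.

\begin{proposition}
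For $X$ as in Theorem \ref{main}, the substack $\sM_X^{[a,b]}\subset\sM_X$ of objects with Tor-amplitude in $[a,b]$ over the base is open and $(b-a+1)$-geometric.
\end{proposition}
\begin{proof}
This substack is the preimage of $\sM_P^{[a,b]}$, over which it is $(b-a-1)$-representable by Proposition \ref{fibers}. So we may take $X=P$.

Let $E$ be perfect on $P[A]$. Tor-amplitude over $A$ depends only on $E\otimes_A\pi_0A$, which is defined over a finitely generated subring \cite[3.20]{TT}. To prove openness we may therefore assume that $A$ is discrete and Noetherian. Locally, write $E$ as a bounded complex of finite free modules. A stalk $E_x$ has Tor-amplitude in $[a,b]$ over $A$ exactly when its cohomology lies in $[a,b]$ and $\coker(E^{a-1}_x\to E^a_x)$ is $A$-flat. This condition is open in $x$ by openness of the flat locus \cite[11.1.1]{EGA}. By the local criterion for flatness, it holds exactly when $E_x\otimes_A\kappa(s)$ lies in degrees $[a,b]$, where $s$ is the image of $x$. The pullback of $\sM_P^{[a,b]}$ to $\spec A$ is thus the complement of the image of the closed set where the condition fails. This complement is open, since $P$ is proper.

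Let $\sU_m\subset\sM_P^{[a,b]}$ be the open substack on which $\Gamma(E(m+j))$ has Tor-amplitude in $[a,b]$ for $0\le j\le r$. It is $(b-a+1)$-geometric by Lemma \ref{perf} and Proposition \ref{fibers}. Each $A$-point of $\sM_P^{[a,b]}$ lies in $\sU_m$ for all $m\gg0$. Here the lower bound comes from left exactness of $\Gamma$, and the upper bound from Serre vanishing over the Noetherian open subscheme just constructed. Any two $A$-points therefore lie in a common $\sU_m$, so the diagonal is $(b-a)$-representable. The atlases of the $\sU_m$ together form an atlas.
\end{proof}

\end{document}
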